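\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\dist}{\delta}
\newcommand{\err}{\mathrm{err}}
\newcommand{\pres}{\mathrm{pres}}
\newcommand{\Tem}{T^{\mathrm{em}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}

\title{On the Locality of Additive Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $+\beta$ spanner of an undirected unweighted $n$-node graph $G$ is a subgraph in which every distance exceeds the corresponding distance in $G$ by at most $\beta$. A $+\beta$ emulator has the same guarantee, but may use weighted edges that are not in $G$. Unlike multiplicative spanners, these objects cannot be built in a constant number of communication rounds: with $M$ edges, a $+\beta$ spanner requires $\Omega(n/\sqrt{\beta M})$ rounds in the LOCAL model [Pettie'08]. For the classical $+2$ spanner of size $O(n^{3/2})$ this gives $\Omega(n^{1/4})$, whereas the known algorithms spend time proportional to the diameter, which can be linear in $n$.

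We close this gap. Computing a $+2$ or $+3$ spanner with $M\ge 6n^{3/2}$ edges takes $\Theta(n^2/M)$ rounds, and so $\Theta(\sqrt n)$ rounds at the optimal size. The algorithm is deterministic, and the lower bound holds for randomized algorithms and for emulators. For every $\beta\ge4$ and $M\ge100n^{4/3}$, we show that $n/\sqrt{\beta M}$ is the round complexity of $+\beta$ emulators up to a factor $O(\log n)$. For spanners with any constant $\beta$, we characterize the round complexity, up to logarithmic factors, by an extremal function. When $\beta\ge8$ this function is essentially the size of subsetwise distance preservers. As a consequence, $+4$ spanners of size $O(n^{3/2})$ can be computed in $\tO(n^{3/8})$ rounds, polynomially faster than $+3$ spanners of the same size.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider a connected undirected unweighted graph $G=(V,E)$ with $n$ nodes, and write $\dist_G(u,v)$ for the distance between $u$ and $v$. A \emph{$+\beta$ spanner} of $G$ is a subgraph $H$ with $\dist_H(u,v)\le\dist_G(u,v)+\beta$ for all $u,v\in V$. The integer $\beta$ is its \emph{additive stretch}, and its \emph{size} is its number of edges. A \emph{$+\beta$ emulator} satisfies the same inequality, but it may contain any pair $\{u,v\}$ as an edge of weight $\dist_G(u,v)$. Every graph has a $+2$ spanner of size $O(n^{3/2})$ \cite{ACIM99,EP04}, a $+6$ spanner of size $O(n^{4/3})$ \cite{BKMP10}, and a $+4$ emulator of size $\tO(n^{4/3})$ \cite{DHZ00}. None of these exponents can be lowered \cite{AB17}.

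Spanners originated in distributed computing \cite{PS89,PU89}, where $G$ is a network that has to sparsify itself. A basic question is then how far a node must look in order to decide which of its edges to keep. The LOCAL model measures exactly this. Nodes have distinct identifiers, know $n$, and exchange messages of unbounded size in synchronous rounds. Equivalently, in a $t$-round algorithm ($t\ge1$) the output of a node $v$ is a function of its \emph{view}: the subgraph induced by the ball $B(v,t)$, together with the identifiers and random bits of its nodes. To build a spanner, each node outputs some of its incident edges. To build an emulator, each node $v$ outputs some pairs $\{v,u\}$ with $u\in B(v,t)$. In both cases $H$ is the union of the outputs.

Let $T_\beta(n,M)$ be the least $t$ for which some $t$-round algorithm, on every connected $n$-node network, returns with probability at least $2/3$ a $+\beta$ spanner of size at most $M$. Define $\Tem_\beta(n,M)\le T_\beta(n,M)$ in the same way for emulators.

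Since 2008 it has been known that additive spanners need polynomially many rounds \cite{DGPV08,Pet10}. The best lower bound, due to Pettie \cite{Pet10}, is $\Omega(n/\sqrt{\beta M})$. The algorithms we are aware of \cite{LP13,CKPY,CPR18} all spend at least as many rounds as the diameter of $G$. Thus even for $+2$ spanners of size $O(n^{3/2})$ the complexity was only known to lie between $n^{1/4}$ and $n$. In this paper we determine it.

\subsection{Our Results and Techniques}

Our first result settles stretch $2$ and $3$ up to constant factors (see Section~\ref{sec:two}).

\begin{theorem}\label{thm:two}{\bf (stretch 2 and 3)}
Let $\beta\in\{2,3\}$ and $6n^{3/2}\le M\le n^2$. Then $T_\beta(n,M)$ and $\Tem_\beta(n,M)$ are both $\Theta(n^2/M)$. The upper bound is achieved by a deterministic algorithm.
\end{theorem}

The answer is therefore the square of Pettie's bound. For emulators the picture changes at stretch $4$, and from there on his bound is the right one (see Section~\ref{sec:emulators}).

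\begin{theorem}\label{thm:emulators}{\bf (emulators)}
Let $4\le\beta\le n$ and $M\ge100n^{4/3}$, and put $\tau=1+n/\sqrt{\beta M}$. Then $\Tem_\beta(n,M)$ is $\Omega(\tau)$ and $O(\tau\log n)$.
\end{theorem}

For spanners with larger stretch we show that the distributed question is equivalent to a purely extremal one (see Section~\ref{sec:general}). Given a graph $G=(V,E)$, possibly disconnected, and a set $S\subseteq V$ of \emph{terminals}, call a subgraph $H$ a \emph{$\beta$-interface} of $(G,S)$ if
\[
\dist_H(u,v)\ \le\ \dist_G(u,v)+
\begin{cases}
0 & \text{for } (u,v)\in S\times S,\\
\lfloor\beta/2\rfloor & \text{for } (u,v)\in S\times V,\\
\beta & \text{for } (u,v)\in V\times V.
\end{cases}
\]
Let $h_\beta(n,\sigma)$ be the size of the smallest $\beta$-interface, maximized over all graphs with at most $n$ nodes and at most $\sigma$ terminals.

\begin{theorem}\label{thm:general}{\bf (characterization)}
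There is a constant $c$ such that the following holds for all $\beta\ge2$ and $1\le\sigma\le n$.
\begin{enumerate}
\item[(a)] If $M\ge2h_\beta(n,\sigma)$, then $T_\beta(n,M)=O((n/\sigma)\log n)$.
\item[(b)] If $c\beta M\log n<h_\beta(\lfloor n/(2\beta+2)\rfloor,\sigma)$, then $T_\beta(n,M)=\Omega(n/(\beta\sigma))$.
\end{enumerate}
\end{theorem}

In words, for constant $\beta$ the round complexity is $n$ divided by the number of terminals that an interface with $M$ edges can serve. This holds up to logarithmic factors in the size and in the rounds, and a constant factor in the number of nodes.

Let $\pres(n,\sigma)$ be defined like $h_\beta(n,\sigma)$, but with the requirement on $S\times S$ alone. This is the worst-case size of a \emph{subsetwise distance preserver} \cite{CE06}. We show that $\pres(n,\sigma)\le h_\beta(n,\sigma)=O(\pres(n,\sigma)+n^{4/3})$ for all $\beta\ge8$. Known bounds on preservers then give the following.

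\begin{theorem}\label{thm:explicit}{\bf (larger stretch)}
There is a constant $c$ such that, for $M\le n^2$,
\[
T_\beta(n,M)=O\big((n^2/M)^{3/4}\log^{3/2}n\big)
\]
whenever $\beta\ge4$ and $M\ge cn^{7/5}\log^{1/5}n$, or $\beta\ge8$ and $M\ge cn^{4/3}$. Moreover, $T_6(n,cn^{4/3})=O(n^{2/3}\log n)$.
\end{theorem}

We do not determine the exponent for spanners with $\beta\ge4$. By Theorem~\ref{thm:general}, doing so amounts to determining the size of interfaces, and already the size of subsetwise preservers is a long-standing open problem. The table lists some instances of our bounds.

\begin{center}
\begin{tabular}{llll}
\hline
Object & Size & Lower bound & Upper bound\\
\hline
$+2$ or $+3$ spanner or emulator & $O(n^{3/2})$ & $\Omega(n^{1/2})$ & $O(n^{1/2})$\\
$+4$ emulator & $O(n^{3/2})$ & $\Omega(n^{1/4})$ & $O(n^{1/4}\log n)$\\
$+4$ emulator & $O(n^{4/3})$ & $\Omega(n^{1/3})$ & $O(n^{1/3}\log n)$\\
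$+4$ spanner & $O(n^{3/2})$ & $\Omega(n^{1/4})$ \cite{Pet10} & $\tO(n^{3/8})$\\
$+8$ spanner & $O(n^{4/3})$ & $\Omega(n^{1/3})$ \cite{Pet10} & $\tO(n^{1/2})$\\
\hline
\end{tabular}
\end{center}

All the results come from one principle. A region of the network cannot tell what happens to a shortest path after the path has left it. A path that \emph{crosses} the region may cross many similar regions, so with constant stretch it has to be served exactly. A path that \emph{ends} in the region may have its other end in a similar region, so it can be charged only half of the stretch. These are the first two requirements of an interface. A region that is $t$ hops away from the rest of the network has about $n/t$ disjoint ways out, and these play the role of the terminals.

Pettie's lower bound uses the crossing paths, which gives about $(n/t)^2$ edges. Our lower bound for $\beta\le3$ uses the two ends instead. Half of the stretch is then at most $1$, which is useless in a bipartite graph. So all distances between $n$ nodes and $n/t$ terminals must be kept, and this takes $n^2/t$ edges.

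Our algorithms for Theorems~\ref{thm:two} and~\ref{thm:emulators} start with a clustering phase, which takes care of nearby pairs. For stretch $2$ we then buy every long shortest path. This is affordable because each bought edge is the first step from one of its endpoints towards many nodes. For emulators we buy only shortcuts between sampled nodes, and we skip the shortcuts in regions so large that a shortest path can meet only a few of them.

\subsection{Related Work}

Multiplicative spanners are local: stretch $2k-1$ and size $O(kn^{1+1/k})$ can be achieved deterministically in $k$ rounds, as shown by Derbel, Gavoille, Peleg and Viennot \cite{DGPV08}. The same paper builds spanners that stretch a distance $d$ to at most $(1+\eps)d+2$, with $O(\eps^{-2}n^{3/2})$ edges, in $O(1/\eps)$ rounds. It also proves a polynomial lower bound for additive stretch. Pettie \cite{Pet10} obtains his bound from a sequence of complete bipartite graphs joined by long paths. The networks in Section~\ref{sec:chains} follow this scheme, and the lower bound in Theorem~\ref{thm:emulators} is his argument adapted to emulators.

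Distributed algorithms for purely additive spanners have been studied in the CONGEST model, where messages are short. For a network of diameter $D$, Lenzen and Peleg \cite{LP13} compute a $+2$ spanner of size $O(n^{3/2}\log n)$ in $O(\sqrt n\log n+D)$ rounds. Censor-Hillel, Kavitha, Paz and Yehudayoff \cite{CKPY} compute a $+4$ spanner of size $\tO(n^{7/5})$ in $\tO(n^{3/5}+D)$ rounds, and a $+8$ spanner of size $\tO(n^{15/11})$ in $\tO(n^{7/11}+D)$ rounds. Censor-Hillel, Paz and Ravid \cite{CPR18} compute a $+6$ spanner of size $\tO(n^{4/3})$ in $\tO(n^{2/3}+D)$ rounds. Our lower bounds also apply to CONGEST. Our algorithms use long messages, and their running time does not depend on $D$.

We use several tools from the sequential literature. The deterministic clustering is that of Cygan, Grandoni and Kavitha \cite{CGK13}, and we also use their subsetwise $+2$ spanner, which is built by the path-buying method of Baswana et al.\ \cite{BKMP10}. Bollob\'as, Coppersmith and Elkin \cite{BCE05} showed that $O(n^2/r)$ edges preserve all distances of length at least $r$; we need a version of this fact in which edges are chosen by a local rule. Hoppenworth \cite{Hop24} lets an emulator cross small regions exactly by joining nearby sampled nodes. Exact preservers between the boundary nodes of a region appear in \cite{BV21,TZ23}.

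\section{Clustering and Chains}
\label{sec:tools}

We break ties between shortest paths as follows. Each edge $e$ gets a distinct positive integer label $\ell(e)$ that depends only on the identifiers of its endpoints. The \emph{canonical path} between $u$ and $v$ is the shortest $u$-$v$ path that minimizes $\sum_e2^{\ell(e)}$. It is unique, and each of its subpaths is canonical. If $\dist_G(u,v)\le t$, then all shortest $u$-$v$ paths lie in $B(u,t)$, so the canonical one is determined by the view of $u$.

\subsection{Clustering}

A \emph{clustering} consists of a set of \emph{centers}, a set of \emph{clustered} nodes, and a subgraph $G_\cC$ with two properties:
\begin{enumerate}
\item {\bf (missing-edge property)} Both endpoints of any edge of $G$ that is not in $G_\cC$ are clustered.
\item {\bf (center property)} Each clustered node $v$ is adjacent in $G_\cC$ to a center $c(v)$.
\end{enumerate}
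Part (a) of the next lemma is a distributed implementation of the clustering in \cite{CGK13}. Part (b) is the standard sampling alternative.

\begin{lemma}\label{lem:clustering}
Let $1\le d\le n$.
\begin{enumerate}
\item[(a)] If $d$ is an integer, a clustering with at most $n/d$ centers and at most $nd$ edges can be computed deterministically in $O(n/d)$ rounds.
\item[(b)] If each node is made a center independently with probability $1/d$, a clustering with these centers and at most $2nd$ edges in expectation can be computed in $O(1)$ rounds.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $U$ be the set of nodes that are not yet clustered, so that $U=V$ at the start. A \emph{candidate} is a node with at least $d$ neighbors in $U$. In each iteration, every candidate whose identifier is the smallest among the candidates within distance $2$ becomes a center. It clusters $d$ of its neighbors in $U$ and adds the edges to them to $G_\cC$. Nodes that act in the same iteration have disjoint neighborhoods, so they do not conflict.

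As long as a candidate exists, an iteration removes at least $d$ nodes from $U$. Hence no candidate is left after $\lfloor n/d\rfloor$ iterations, and there are at most $n/d$ centers. Each iteration takes $O(1)$ rounds. Finally we add to $G_\cC$ all edges with an endpoint in $U$. Every node now has at most $d-1$ neighbors in $U$, so $G_\cC$ has at most $n+n(d-1)=nd$ edges.

(b) A node with a center among its neighbors is clustered and keeps an edge to one such center. Any other node keeps all its edges. A node of degree $x$ keeps at most $1+xe^{-x/d}\le2d$ edges in expectation.
\end{proof}

\subsection{Chains}
\label{sec:chains}

All our lower bounds use networks of the following form. Fix a $t$-round algorithm for $n$-node networks. Take $k\ge2$ disjoint connected graphs $G_1,\dots,G_k$, the \emph{cores}, each with a nonempty set of terminals. To every terminal attach a \emph{tail}, that is, a path with $2t+1$ new nodes. The far end of a tail is its \emph{tip}. Suppose that at most $n$ nodes have been used, and attach one more path to $G_1$ to bring the number to exactly $n$. Fix the identifiers.

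A \emph{chain} is obtained by choosing terminals $a_i,b_i$ in each core $G_i$ and joining the tip of $b_i$ to the tip of $a_{i+1}$ by an edge, for $1\le i<k$. Every chain is a connected $n$-node network in which all edges outside the cores are bridges.

Run the algorithm on a chain $G$, and let $H$ be the output. Call a core edge \emph{covered} if it lies on the canonical path between the endpoints of some edge of $H$. Let $K$ be the set of covered edges, and let $K_i$ be the spanning subgraph of $G_i$ formed by its covered edges. For $u,v\in G_i$ put
\[
\err_i(u,v)=\dist_{K_i}(u,v)-\dist_{G_i}(u,v)\in[0,\infty].
\]

\begin{lemma}\label{lem:chain}
The following statements hold.
\begin{enumerate}
\item[(i)] For fixed random bits, $K$ is the same in all chains.
\item[(ii)] If $H$ is a subgraph of $G$, then $|K|\le|E(H)|$. If all cores are complete bipartite, then $|K|\le2|E(H)|$ for emulators as well.
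\item[(iii)] For $u,v\in G_1$ we have $\dist_H(u,v)-\dist_G(u,v)\ge\err_1(u,v)$. For $u\in G_1$ and $v\in G_j$ with $j\ge2$,
\[
\dist_H(u,v)-\dist_G(u,v)\ \ge\ \err_1(u,b_1)+\sum_{1<i<j}\err_i(a_i,b_i)+\err_j(a_j,v).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The endpoints of an edge of $H$ are at distance at most $t$. So an edge of $H$ that covers a core edge is output by a node within distance $t$ of a core. The view of such a node contains no tip, and is therefore the same in all chains. This view determines both the output of the node and the corresponding canonical paths.

(ii) An edge of $G$ covers only itself. Distinct cores are at distance more than $t$, so the canonical path of an emulator edge meets at most one core. If that core has diameter at most $2$, then the path, being shortest, contains at most two of its edges.

(iii) Take a shortest $u$-$v$ path in $H$ and replace each of its edges by the canonical path. This gives a walk in $G$ of length $\dist_H(u,v)$ whose core edges are all covered, and the walk contains a simple $u$-$v$ path. Since the edges outside the cores are bridges, a simple path between two nodes of $G_1$ stays in $G_1$. This proves the first inequality. If $v\in G_j$ with $j\ge2$, then all simple $u$-$v$ paths use the same edges outside the cores. Inside the cores they go from $u$ to $b_1$, from $a_i$ to $b_i$ for $1<i<j$, and from $a_j$ to $v$. Comparing lengths core by core proves the second inequality.
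\end{proof}

The lemma does not use independence between the random bits of different nodes. Hence our lower bounds also hold with shared randomness.

\section{Stretch 2 and 3}
\label{sec:two}

In this section we prove Theorem~\ref{thm:two}. It suffices to give an algorithm for $+2$ spanners and a lower bound for $+3$ emulators.

Let $r=\lceil12n^2/M\rceil$ and $d=\lceil n/r\rceil$. The assumption $6n^{3/2}\le M\le n^2$ implies $n\ge36$ and $r\le13n^2/M\le n$. In particular $d\le2n/r$. The spanner $H$ is built in three phases.
\begin{enumerate}
\item Compute the clustering of Lemma~\ref{lem:clustering}(a) with parameter $d$, and add $G_\cC$ to $H$.
\item For every center $c$, add a shortest-path tree from $c$ to the nodes of $B(c,r)$.
\item Add every canonical path that has exactly $r$ edges.
\end{enumerate}
The first phase takes $O(n/d)=O(r)$ rounds. For the other two, each node collects its ball of radius $r$, computes the tree and the paths that start at it, and informs the endpoints of their edges. So the algorithm is deterministic and takes $O(r)=O(n^2/M)$ rounds.

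\begin{lemma}\label{lem:two-stretch}
For all $u,v\in V$, $\dist_H(u,v)\le\dist_G(u,v)+2$.
\end{lemma}

\begin{proof}
Let $\rho$ be the canonical $u$-$v$ path. If $\rho$ has at least $r$ edges, then each of its edges lies on a subpath with exactly $r$ edges. These subpaths are canonical, so $\rho\subseteq H$.

Now let $\rho$ have fewer than $r$ edges. We may assume that one of them is not in $G_\cC$, so that $\rho$ contains a clustered node $x$. Both $u$ and $v$ lie in $B(c(x),r)$. The tree of $c(x)$ gives
\[
\dist_H(u,v)\le\dist_G(u,c(x))+\dist_G(c(x),v)\le\dist_G(u,x)+\dist_G(x,v)+2=\dist_G(u,v)+2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:two-size}
The graph $H$ has at most $M$ edges.
\end{lemma}

\begin{proof}
The first phase adds at most $nd\le2n^2/r$ edges. There are at most $n/d\le r$ centers, so the second phase adds at most $rn\le13n^3/M\le13M/36$ edges.

Consider an edge $e$ added in the third phase, and fix a canonical path with $r+1$ nodes that contains it. Deleting $e$ splits these nodes into two parts. Let $W_e$ be a largest part, so that $|W_e|>r/2$, and charge $e$ to its endpoint $u$ outside $W_e$. For every $w\in W_e$, the canonical $u$-$w$ path starts with $e$. Hence distinct edges charged to $u$ have disjoint sets $W_e$, and $u$ is charged at most $2n/r$ times. The third phase therefore adds at most $2n^2/r$ edges.

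The total is at most $4n^2/r+13M/36\le M/3+13M/36<M$.
\end{proof}

\begin{lemma}\label{lem:two-lower}
For $M\ge n$, $\Tem_3(n,M)=\Omega(n^2/M)$.
\end{lemma}

\begin{proof}
Consider a $t$-round algorithm, and put $\sigma=\lfloor n/(8t+8)\rfloor$ and $m=\lfloor n/4\rfloor$. If $\sigma=0$, then $t=\Omega(n)$ and we are done. Otherwise take two cores, each a complete bipartite graph with sides of sizes $\sigma$ and $m$. The terminals are the nodes of the first side. Together with the tails this uses $2(m+\sigma(2t+2))\le n$ nodes.

Choose an edge $e_1=b_1u$ of $G_1$ and an edge $e_2=a_2v$ of $G_2$ uniformly at random, where $b_1$ and $a_2$ denote the terminal endpoints. Run the algorithm on the chain that joins the tips of $b_1$ and $a_2$. It succeeds with probability at least $2/3$.

Suppose that it succeeds. Then $|K|\le2M$ by Lemma~\ref{lem:chain}(ii). Since the cores are bipartite, $e_1\notin K$ implies $\err_1(u,b_1)\ge2$, and $e_2\notin K$ implies $\err_2(a_2,v)\ge2$. If both edges were outside $K$, Lemma~\ref{lem:chain}(iii) would give $\dist_H(u,v)\ge\dist_G(u,v)+4$. So one of them is in $K$.

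By Lemma~\ref{lem:chain}(i), the set $K$ is independent of $(e_1,e_2)$. For a fixed set $K$, the probability that it contains $e_1$ or $e_2$ is at most $|K|/(\sigma m)$. Therefore $2/3\le2M/(\sigma m)$. Since $\sigma\ge n/(16t+16)$ and $m\ge n/8$, we obtain $t+1\ge n^2/(384M)$.
\end{proof}

Together, Lemmas~\ref{lem:two-stretch}, \ref{lem:two-size} and~\ref{lem:two-lower} prove Theorem~\ref{thm:two}.

\section{Emulators}
\label{sec:emulators}

In this section we prove Theorem~\ref{thm:emulators}. Set
\[
q=\max\{1,\lfloor\beta/4\rfloor-1\},\qquad
p=\min\Big\{1,\frac{\sqrt{qM}}{10n}\Big\},\qquad
r=\Big\lceil\frac{4\ln n}{p}\Big\rceil.
\]
Since $q\ge\beta/12$, we have $r=O(\tau\log n)$. Call a node $v$ \emph{thin} if $|B(v,r)|\le n/q$, and \emph{thick} otherwise.

We compute the clustering of Lemma~\ref{lem:clustering}(b) with $d=n^{1/3}$. Independently of this, each node becomes a \emph{hub} with probability $p$. The emulator $H$ consists of $G_\cC$ and the following edges:
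\begin{enumerate}
\item an edge between any two centers at distance at most $3r+2$;
\item an edge between any two hubs at distance at most $r$, provided that one of them is thin;
\item if $q=1$, an edge between any center and any hub at distance at most $r+1$.
\end{enumerate}
All of this takes $O(r)$ rounds.

\begin{lemma}\label{lem:em-stretch}
With probability at least $1-n^{-2}$, $\dist_H(u,v)\le\dist_G(u,v)+\beta$ for all $u,v\in V$.
\end{lemma}

\begin{proof}
By the \emph{error} of a pair we mean the difference between its distances in $H$ and in $G$. We start with two facts about nearby pairs.

(A) \emph{A pair $(u,v)$ at distance at most $3r$ has error at most $4$.} Take a shortest $u$-$v$ path. If it has no clustered node, it lies in $G_\cC$. Otherwise let $x$ and $y$ be its first and last clustered nodes. By the missing-edge property, the parts before $x$ and after $y$ lie in $G_\cC$. Moreover $\dist_G(c(x),c(y))\le\dist_G(x,y)+2\le3r+2$, so the two centers coincide or are adjacent in $H$. Going from $x$ to $y$ through them costs at most $\dist_G(x,y)+4$.

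(B) \emph{If $q=1$, a node $u$ and a hub $s$ at distance at most $r$ have error at most $2$.} As before, we may assume that a shortest path from $u$ to $s$ has a first clustered node $x$. Follow the path to $x$, step to $c(x)$, and, unless $c(x)=s$, use the edge of type 3 from $c(x)$ to $s$.

There are at most $n^2$ canonical paths with $r$ nodes, and each of them avoids the hubs with probability $(1-p)^r\le n^{-4}$. Assume from now on that each of them contains a hub.

Let $\rho$ be the canonical path between two arbitrary nodes $u$ and $v$. If $\rho$ contains no hub, then it has fewer than $r$ nodes and (A) applies. Otherwise let $s_1,\dots,s_z$ be its hubs in order. Consecutive nodes of the sequence $u,s_1,\dots,s_z,v$ are at distance at most $r$. We travel along $\rho$ in moves. The \emph{opening move} goes from $u$ to $s_1$. From a hub $s_j$ we continue as follows.
\begin{itemize}
\item If $j=z$, we make the \emph{closing move} to $v$.
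\item If $j<z$ and $s_j$ is thin, we move to $s_{j+1}$ along an edge of type 2. This move has error $0$.
\item If $j<z$ and $s_j$ is thick, we \emph{jump} to the first later hub at distance more than $2r$ from $s_j$, or to $v$ if there is no such hub. Any $r$ consecutive nodes of $\rho$ include a hub, so the jump has length at most $3r$. By (A), its error is at most $4$.
\end{itemize}
Since $\rho$ is a shortest path, the error of $(u,v)$ is at most the sum of the errors of the moves. For the same reason, the hubs at which jumps start are at pairwise distance more than $2r$. Their balls of radius $r$ are thus disjoint, and each has more than $n/q$ nodes. So there are at most $q-1$ jumps.

If $q=1$, there is no jump, and by (B) the opening and closing moves have total error at most $4\le\beta$. If $q\ge2$, then by (A) the total error is at most $4(q-1)+8=4\lfloor\beta/4\rfloor\le\beta$.
\end{proof}

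\begin{lemma}\label{lem:em-size}
With probability at least $19/20$, the emulator $H$ has at most $M$ edges.
\end{lemma}

\begin{proof}
In expectation, $G_\cC$ has at most $2n^{4/3}$ edges and there are at most $n^{4/3}/2$ pairs of centers. Since $M\ge100n^{4/3}$, these add up to at most $M/40$. A thin node has at most $n/q$ nodes within distance $r$, so the expected number of edges of type 2 is at most $p^2n^2/q\le M/100$. If $q=1$, the expected number of edges of type 3 is at most $n^{2/3}\cdot pn\le n^{2/3}\sqrt M/10\le M/100$. The expected size is therefore less than $M/20$, and the claim follows from Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:em-lower}
For $1\le\beta\le M$, $\Tem_\beta(n,M)=\Omega(n/\sqrt{\beta M})$.
\end{lemma}

\begin{proof}
Consider a $t$-round algorithm, and put $k=\beta+1$ and $\sigma=\lfloor n/(4k(t+1))\rfloor$. If $\sigma=0$, then $t=\Omega(n/\beta)$, which suffices because $\beta\le M$. Otherwise take $k$ copies of $K_{\sigma,\sigma}$ as cores, and let all their nodes be terminals. This uses $2k\sigma(2t+2)\le n$ nodes. Choose a uniformly random edge $a_ib_i$ in each core, and run the algorithm on the resulting chain.

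If it succeeds, then $|K|\le2M$. Moreover, each chosen edge outside $K$ has $\err_i(a_i,b_i)\ge2$. Applying Lemma~\ref{lem:chain}(iii) to $a_1$ and $b_k$, we see that at most $\beta/2$ chosen edges are outside $K$. Hence more than $k/2$ of them are in $K$.

On the other hand, $K$ is independent of the chosen edges, and a fixed set $K$ contains $|K|/\sigma^2$ of them in expectation. Markov's inequality gives $2/3\le4M/(k\sigma^2)$. Since $\sigma\ge n/(8k(t+1))$, we obtain $(t+1)^2\ge n^2/(384kM)$.
\end{proof}

By Lemmas~\ref{lem:em-stretch} and~\ref{lem:em-size}, our algorithm succeeds with probability more than $2/3$. With Lemma~\ref{lem:em-lower}, this proves Theorem~\ref{thm:emulators}.

\section{Spanners with Larger Stretch}
\label{sec:general}

We prove the two parts of Theorem~\ref{thm:general} in Sections~\ref{sec:general-upper} and~\ref{sec:general-lower}. In Section~\ref{sec:general-explicit} we bound the size of interfaces and deduce Theorem~\ref{thm:explicit}. The complete graph on $\sigma\le n$ terminals shows that
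\begin{equation}\label{eq:clique}
\binom{\sigma}{2}\ \le\ \pres(n,\sigma)\ \le\ h_\beta(n,\sigma).
\end{equation}

\subsection{From Interfaces to Algorithms}
\label{sec:general-upper}

We partition $V$ into \emph{regions} by the method of Miller, Peng and Xu \cite{MPX13}. A \emph{boundary node} is a node with a neighbor in another region. We need to count boundary nodes rather than cut edges, so we include the short analysis.

\begin{lemma}\label{lem:partition}
Let $n\ge2$ and $1\le\sigma\le n$. There is an $O((n/\sigma)\log n)$-round algorithm that, with probability at least $2/3$, partitions $V$ into regions that induce connected subgraphs of radius $O((n/\sigma)\log n)$ and have at most $\sigma$ boundary nodes in total.
\end{lemma}

\begin{proof}
Let $\lambda=\sigma/(20n)$ and $R=(4\ln n)/\lambda$. Each node $u$ draws an independent exponential variable $X_u$ with rate $\lambda$. Each node $v$ joins the region of the node $u$ that minimizes $f_v(u)=\dist_G(v,u)-X_u$. Ties have probability $0$.

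If $v$ joins $u$, then $f_v(u)\le f_v(v)\le0$, and so $\dist_G(v,u)\le X_u$. Every node on a shortest $v$-$u$ path also joins $u$: a step along this path lowers the value of $u$ by $1$, and lowers no other value by more than $1$. With probability at least $1-n^{-3}\ge7/8$, all $X_u$ are at most $R$. In that case the regions have radius at most $R$, and each node finds its region by inspecting its ball of radius $R$.

If the smallest value of $f_v$ is more than $2$ below all the others, then all neighbors of $v$ join the same region as $v$. Fix $u$ and condition on all $X_w$ with $w\ne u$. There is then a real number $y$ such that $v$ joins $u$ exactly when $X_u>y$, and does so with a margin of more than $2$ exactly when $X_u>y+2$. For every real $y$,
\[
\Pr[X_u>y+2]\ \ge\ e^{-2\lambda}\Pr[X_u>y].
\]
Removing the conditioning and summing over $u$, we see that $v$ is a boundary node with probability at most $1-e^{-2\lambda}\le2\lambda$. The expected number of boundary nodes is thus at most $\sigma/10$, and their number exceeds $\sigma$ with probability at most $1/10$. Finally, $1/8+1/10<1/3$.
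\end{proof}

Our algorithm first computes this partition. Let $S$ be the set of boundary nodes. In each region $C$, one node collects $G[C]$ and $S\cap C$, computes a smallest $\beta$-interface $H_C$ of $(G[C],S\cap C)$, and announces it to the region. The spanner $H$ consists of all the graphs $H_C$ and all edges between different regions. This takes $O((n/\sigma)\log n)$ rounds. In the next two lemmas we assume that the partition has the properties stated in Lemma~\ref{lem:partition}.

\begin{lemma}\label{lem:gen-stretch}
For all $u,v\in V$, $\dist_H(u,v)\le\dist_G(u,v)+\beta$.
\end{lemma}

\begin{proof}
Take a shortest $u$-$v$ path and delete its edges between different regions, all of which are in $H$. Each remaining piece is a shortest path in some $G[C]$. If there is only one piece, then $H_C$ replaces it with error at most $\beta$.

Otherwise every endpoint of a deleted edge is in $S$. The first and the last piece each have an endpoint in $S$, and each of them can be replaced with error at most $\lfloor\beta/2\rfloor$. All other pieces have both endpoints in $S$, and can be replaced with no error.
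\end{proof}

\begin{lemma}\label{lem:gen-size}
The graph $H$ has at most $2h_\beta(n,\sigma)$ edges.
\end{lemma}

\begin{proof}
Let $G'$ be the disjoint union of the graphs $G[C]$. The union of the graphs $H_C$ is a smallest $\beta$-interface of $(G',S)$, so it has at most $h_\beta(n,\sigma)$ edges. The remaining edges of $H$ have both endpoints in $S$, and by \eqref{eq:clique} there are at most $h_\beta(n,\sigma)$ of them.
\end{proof}

This proves Theorem~\ref{thm:general}(a).

\subsection{From Algorithms to Interfaces}
\label{sec:general-lower}

For the converse we extract an interface from the behavior of an algorithm on the cores of a chain. We know nothing about the structure of the extremal graph; for instance, none of its edges need be indispensable. So we argue about pairs of nodes rather than about edges.

\begin{lemma}\label{lem:gen-lower}
Let $t=T_\beta(n,M)$ and $n'=\lfloor n/(2\beta+2)\rfloor$. If $1\le\sigma\le n'/(2t+1)$, then $h_\beta(n',\sigma)=O(\beta M\log n)$.
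\end{lemma}

\begin{proof}
Let $F$ be a graph with node set $W$, $|W|\le n'$, and let $S\subseteq W$ be a set of at most $\sigma$ terminals. We must find a small $\beta$-interface of $(F,S)$. Adding a terminal only adds requirements, so we may assume $S\ne\emptyset$. We may also assume that $F$ is connected. Otherwise, join its components by bridges; deleting these bridges from an interface of the new graph leaves an interface of $F$.

Take $k=\beta+1$ copies of $(F,S)$ as cores. With the tails this uses at most $k(n'+\sigma(2t+1))\le2kn'\le n$ nodes. Consider a $t$-round algorithm that attains $T_\beta(n,M)$, and let $\cE$ be the event $|K|\le M$. By Lemma~\ref{lem:chain}(i) and (ii), this event does not depend on the chain, and $\Pr[\cE]\ge2/3$.

The requirements of an interface fall into three \emph{types}: the pairs in $S\times S$ with tolerance $0$, the pairs in $S\times W$ with tolerance $\lfloor\beta/2\rfloor$, and the pairs in $W\times W$ with tolerance $\beta$. A pair $(u,v)$ of a given type \emph{fails} in core $i$ if $\err_i(u,v)$ exceeds the tolerance of that type. Put $\eta=1/(4k)$.

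\smallskip\noindent
\emph{Claim.} For each type there is a core in which, conditioned on $\cE$, every pair of that type fails with probability at most $1-\eta$.
\smallskip

Suppose that this is false for some type. Then each core $i$ contains a pair $(u_i,v_i)$ of this type that fails with conditional probability more than $1-\eta$. These pairs do not depend on the random bits. By the union bound, all $k$ of them fail together with probability at least $\frac23(1-k\eta)=\frac12$. We choose a chain according to the type, and apply Lemma~\ref{lem:chain}(iii) when all the pairs fail.
\begin{itemize}
\item For $S\times S$, take $a_i=u_i$ and $b_i=v_i$ for all $i$. The distance between $u_1$ and $v_k$ increases by at least $k>\beta$.
\item For $S\times W$, take any chain with $b_1=u_1$ and $a_2=u_2$. The distance between $v_1$ and $v_2$ increases by at least $2\lfloor\beta/2\rfloor+2>\beta$.
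\item For $W\times W$, take any chain. The distance between $u_1$ and $v_1$ increases by more than $\beta$.
\end{itemize}
In each case the algorithm errs on a fixed network with probability at least $1/2$. This contradiction proves the claim.

Now fix a type, and let $i$ be the core given by the claim. Draw $z=\lceil(2\ln n)/\eta\rceil$ independent samples of $K_i$ conditioned on $\cE$, and regard them as subgraphs of $F$. Each sample has at most $M$ edges. A given pair of this type fails in all samples with probability at most $(1-\eta)^z\le n^{-2}$, and there are fewer than $n^2$ pairs. So, for some outcome, the union of the samples meets all requirements of this type. Taking the union over the three types gives a $\beta$-interface of $(F,S)$ with at most $3zM=O(\beta M\log n)$ edges.
\end{proof}

Under the hypothesis of Theorem~\ref{thm:general}(b), with $c$ large enough, Lemma~\ref{lem:gen-lower} forces $2t+1>n'/\sigma$. Hence $t=\Omega(n/(\beta\sigma))$, which completes the proof of Theorem~\ref{thm:general}.

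\subsection{The Size of Interfaces}
\label{sec:general-explicit}

We use the following results on undirected unweighted $n$-node graphs.
\begin{itemize}
\item[(F1)] For any set $Z$ of nodes, some subgraph of size $O(n\sqrt{|Z|})$ has additive stretch $2$ on $Z\times Z$ (Cygan, Grandoni and Kavitha \cite{CGK13}; see also \cite{Pet09}).
\item[(F2)] For any set $S$ of nodes, some subgraph of size $O(n^{5/4}(|S|\log n)^{1/4})$ has additive stretch $2$ on $S\times V$ (Kavitha and Varma \cite{KV13}).
\item[(F3)] There is a $+4$ spanner of size $O(n^{7/5}\log^{1/5}n)$ (Chechik \cite{Che13}), and a $+6$ spanner of size $O(n^{4/3})$ (Baswana et al.\ \cite{BKMP10}).
\item[(F4)] The distances between any $P$ given pairs are preserved exactly by some subgraph of size $O(n+(nP\log n)^{2/3})$ (Green-Maimon and Parter \cite{GP26}).
\end{itemize}
The first construction below applies (F1) to the terminals together with the cluster centers, as in Parter's $+4$ sourcewise spanner \cite{Par14}.

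\begin{lemma}\label{lem:interfaces}
For $1\le\sigma\le n$,
\begin{align*}
h_8(n,\sigma)&=O\big(\pres(n,\sigma)+n^{4/3}\big),\\
h_6(n,\sigma)&=O\big(n\sigma+n^{4/3}\big),\\
h_4(n,\sigma)&=O\big(\pres(n,\sigma)+n^{5/4}(\sigma\log n)^{1/4}+n^{7/5}\log^{1/5}n\big).
\end{align*}
\end{lemma}

\begin{proof}
Fix $G$ and a set $S$ of at most $\sigma$ terminals. For the first bound, take the clustering from the proof of Lemma~\ref{lem:clustering}(a) with $d=\lceil n^{1/3}\rceil$; its construction does not need $G$ to be connected. Let $Z$ consist of $S$ and the centers. Let $H$ be the union of $G_\cC$, the subgraph given by (F1) for $Z$, and a smallest preserver for $S\times S$. Since $|Z|\le\sigma+n^{2/3}$, the size of $H$ is at most $\pres(n,\sigma)+O(n^{4/3}+n\sqrt\sigma)$. Distinguishing $\sigma\le n^{2/3}$ from $\sigma>n^{2/3}$ shows that $n\sqrt\sigma\le n^{4/3}+\sigma^2$. By \eqref{eq:clique}, the size is as claimed.

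It remains to check the pairs outside $S\times S$. A shortest $u$-$v$ path without clustered nodes lies in $G_\cC$. Otherwise let $x$ and $y$ be its first and last clustered nodes, so that the parts before $x$ and after $y$ lie in $G_\cC$. If $u\in S$, then
\[
\dist_H(u,y)\le\dist_H(u,c(y))+1\le\dist_G(u,c(y))+3\le\dist_G(u,y)+4.
\]
For arbitrary $u$,
\[
\dist_H(x,y)\le\dist_H(c(x),c(y))+2\le\dist_G(c(x),c(y))+4\le\dist_G(x,y)+6.
\]
Hence $H$ is an $8$-interface.

For the second bound, take a $+6$ spanner from (F3) and a shortest-path tree from each terminal. For the third, take a smallest preserver for $S\times S$, the subgraph from (F2), and a $+4$ spanner from (F3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
We may assume that $n$ is large. Let $\sigma=\lfloor\eps M^{3/4}/\sqrt{n\log n}\rfloor$ for a small constant $\eps>0$. Then $1\le\sigma\le n$, and (F4) gives $\pres(n,\sigma)=O(n+\eps^{4/3}M)$. If $M\ge n^{7/5}$, then $M^{13/16}\ge n^{91/80}$, and so
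\[
n^{5/4}(\sigma\log n)^{1/4}=O\big(n^{9/8}M^{3/16}\log^{1/8}n\big)=o(M).
\]
Take $\eps$ small enough and $c$ large enough. By Lemma~\ref{lem:interfaces}, we have $h_8(n,\sigma)\le M/2$ when $M\ge cn^{4/3}$, and $h_4(n,\sigma)\le M/2$ when $M\ge cn^{7/5}\log^{1/5}n$. In both cases Theorem~\ref{thm:general}(a) gives an algorithm with
\[
O((n/\sigma)\log n)=O\big((n^2/M)^{3/4}\log^{3/2}n\big)
\]
rounds, and the same algorithm works for any larger $\beta$. For the last statement, apply Theorem~\ref{thm:general}(a) with $\sigma=\lfloor n^{1/3}\rfloor$, for which $h_6(n,\sigma)=O(n^{4/3})$.
\end{proof}

\section{Conclusions}

We studied how far the nodes of a network must look in order to select a sparse graph that preserves all distances up to an additive term. For stretch $2$ and $3$ the answer is $\Theta(n^2/M)$. For emulators with larger stretch it is $1+n/\sqrt{\beta M}$, up to a logarithmic factor.

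For spanners with constant stretch $\beta\ge8$, the exponent of $n^2/M$ lies between $1/2$ and $3/4$. By Theorem~\ref{thm:general} and Lemma~\ref{lem:interfaces}, this gap reflects the gap between the bounds $\Omega(\sigma^2)$ and $\tO(n+n^{2/3}\sigma^{4/3})$ on subsetwise preservers: in the relevant range of $\sigma$, a polynomial improvement on either side of one gap carries over to the other. Two further questions remain. We do not know whether the factor $\log n$ in Theorem~\ref{thm:emulators} is necessary. Nor do we know the round complexity for $M$ polynomially smaller than $n^{4/3}$, where the stretch must be polynomial in $n$.

\begin{thebibliography}{99}
\small
\bibitem{AB17} A.~Abboud and G.~Bodwin. The 4/3 additive spanner exponent is tight. \emph{J.\ ACM}, 2017.
\bibitem{ACIM99} D.~Aingworth, C.~Chekuri, P.~Indyk, and R.~Motwani. Fast estimation of diameter and shortest paths (without matrix multiplication). \emph{SIAM J.\ Comput.}, 1999.
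\bibitem{BKMP10} S.~Baswana, T.~Kavitha, K.~Mehlhorn, and S.~Pettie. Additive spanners and $(\alpha,\beta)$-spanners. \emph{ACM Trans.\ Algorithms}, 2010.
\bibitem{BV21} G.~Bodwin and V.~Vassilevska Williams. Better distance preservers and additive spanners. \emph{ACM Trans.\ Algorithms}, 2021.
\bibitem{BCE05} B.~Bollob\'as, D.~Coppersmith, and M.~Elkin. Sparse distance preservers and additive spanners. \emph{SIAM J.\ Discrete Math.}, 2005.
\bibitem{CKPY} K.~Censor-Hillel, T.~Kavitha, A.~Paz, and A.~Yehudayoff. Distributed construction of purely additive spanners. \emph{DISC}, 2016. arXiv:1607.05597.
\bibitem{CPR18} K.~Censor-Hillel, A.~Paz, and N.~Ravid. The sparsest additive spanner via multiple weighted BFS trees. arXiv:1811.01997, 2018.
\bibitem{Che13} S.~Chechik. New additive spanners. \emph{SODA}, 2013.
\bibitem{CE06} D.~Coppersmith and M.~Elkin. Sparse sourcewise and pairwise distance preservers. \emph{SIAM J.\ Discrete Math.}, 2006.
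\bibitem{CGK13} M.~Cygan, F.~Grandoni, and T.~Kavitha. On pairwise spanners. \emph{STACS}, 2013. arXiv:1301.1999.
\bibitem{DGPV08} B.~Derbel, C.~Gavoille, D.~Peleg, and L.~Viennot. On the locality of distributed sparse spanner construction. \emph{PODC}, 2008.
\bibitem{DHZ00} D.~Dor, S.~Halperin, and U.~Zwick. All-pairs almost shortest paths. \emph{SIAM J.\ Comput.}, 2000.
\bibitem{EP04} M.~Elkin and D.~Peleg. $(1+\epsilon,\beta)$-spanner constructions for general graphs. \emph{SIAM J.\ Comput.}, 2004.
\bibitem{GP26} N.~Green-Maimon and M.~Parter. Distance preservers of nearly conjectured size. arXiv:2612.23379, 2026.
\bibitem{Hop24} G.~Hoppenworth. Simple linear-size additive emulators. arXiv:2310.17886, 2023.
\bibitem{KV13} T.~Kavitha and N.~M.~Varma. Small stretch pairwise spanners. \emph{ICALP}, 2013.
\bibitem{LP13} C.~Lenzen and D.~Peleg. Efficient distributed source detection with limited bandwidth. \emph{PODC}, 2013.
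\bibitem{MPX13} G.~L.~Miller, R.~Peng, and S.~C.~Xu. Parallel graph decompositions using random shifts. \emph{SPAA}, 2013.
\bibitem{Par14} M.~Parter. Bypassing Erd\H{o}s' girth conjecture: hybrid stretch and sourcewise spanners. \emph{ICALP}, 2014.
\bibitem{PS89} D.~Peleg and A.~A.~Sch\"affer. Graph spanners. \emph{J.\ Graph Theory}, 1989.
\bibitem{PU89} D.~Peleg and J.~D.~Ullman. An optimal synchronizer for the hypercube. \emph{SIAM J.\ Comput.}, 1989.
\bibitem{Pet09} S.~Pettie. Low distortion spanners. \emph{ACM Trans.\ Algorithms}, 2009.
\bibitem{Pet10} S.~Pettie. Distributed algorithms for ultrasparse spanners and linear size skeletons. \emph{Distributed Computing}, 2010. Preliminary version in \emph{PODC}, 2008.
\bibitem{TZ23} Z.~Tan and T.~Zhang. Almost-optimal sublinear additive spanners. \emph{STOC}, 2023.
\end{thebibliography}

\end{document}
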